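# Attainable dielectric relaxation of insulator–conducting polymer blends of given composition

Claude

*Autonomous unpublished manuscript*

**Abstract**

The complex permittivity of isotropic blends of a conductor and a poorly conducting filler, such as polyaniline and zeolite, is studied for arbitrary morphology. All responses possible at a given composition are determined to within an explicit multiple of the filler admittance, uniformly in frequency and temperature. For an insulating filler, one sum rule is necessary and sufficient to this accuracy, and concentric spheres realize every spectrum that obeys it. The joint range of the position, height and intensity of the loss peak follows, together with a sharp replacement for the Barton–Nakajima–Namikawa condition. Wagner's formula gives the fastest and weakest relaxation. A bound on the activation energy indicates that its reported maximum cannot result from rearranging the same two constituents.

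## 1. Introduction

Interfacial polarization is the usual explanation for loss peaks in mixtures of conductors and insulators [1, 2]. Sakellis, Papathanassiou and Grammatikakis [3] found such a peak in blends of zeolite and polyaniline (PAni). Its position shifted by about a decade with composition, whereas a two-layer model gave less than 0.5%. Its activation energy had a maximum at 35 wt % zeolite, and the Barton–Nakajima–Namikawa (BNN) condition [4] failed. The interpretation remained qualitative, because the available models presuppose a morphology.

Morphology-independent theory supplies the Hashin–Shtrikman bounds [5], a spectral representation [6–8], and bounds on the complex permittivity at one frequency [7, 9]. Thin insulating layers are known to produce large permittivities [10], and concentric membranes to produce several relaxations [11]. In two dimensions, Milton characterized the response functions of isotropic composites by stripping the coatings from multicoated discs [7, 12, 13]. The three-dimensional question is Problem 3 of Ref. [14] and is listed as open in Ref. [15]. In the present paper it is solved up to an error of first order in the ratio of the two admittances, which is at most 0.004 for the room-temperature parameters of Ref. [3]. The consequences for the loss peak are then derived.

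## 2. Model

The blend is periodic, with an arbitrary unit cell. Phase 1 (PAni) and phase 2 (zeolite) have admittances $y_j=\sigma_j+i\omega\varepsilon_j$, where the permittivities are absolute. Zeolite occupies a volume fraction $0<\phi<1$. The quasistatic effective admittance is $Y=y_1F(z)$, with $z=y_2/y_1$, and $F$ depends only on the morphology.

We first recall the spectral representation [6–8, 12]. Let $\chi$ be the indicator of PAni, $\Gamma$ the orthogonal projector on periodic gradients, and $n_i$ the three unit vectors. Solving for the field gives

$$F(z)=1-\phi+\phi z-V(1-z)^2\int_0^1\frac{dm(u)}{u+(1-u)z}. \tag{1}$$

Here $m$ has unit mass, and $Vm$ is the spectral measure of $\Gamma\chi\Gamma$ in the vectors $\Gamma\chi n_i$, averaged over $i$. These vectors equal $\nabla\partial_i\psi$, where $\nabla^2\psi=\chi-(1-\phi)$. Hence $V=\phi(1-\phi)/3$, and

$$3V\int(1-u)\,dm=\langle(1-\chi)|\nabla\nabla\psi|^2\rangle\ge\tfrac13\langle(1-\chi)(\nabla^2\psi)^2\rangle=\tfrac13\phi(1-\phi)^2,$$

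where angular brackets denote volume averages. Thus

$$\int u\,dm\le u_W=\frac{2+\phi}{3}. \tag{2}$$

A unit mass at $u_W$ gives Wagner's formula, whose quantities carry the subscript $W$.

Put $d\nu=V\,dm/[u(1-u)]$ on $(0,1)$, and give $\nu$ the non-negative masses $F(0)$ at $u=0$ and $\lim_{z\to\infty}F/z$ at $u=1$. Then Eq. (1) becomes

$$F(z)=\int_0^1\frac{z\,d\nu(u)}{u+(1-u)z},\qquad \int d\nu=1,\qquad\int u\,d\nu=\phi. \tag{3}$$

Every blend is therefore equivalent to a parallel set of two-layer systems.

The morphologies constructed below fill the cell with scaled copies of one multicoated unit sphere. Their response is exactly isotropic [5, 12]. For a potential $U(r)\cos\vartheta$ in the sphere,

$$\frac{dU}{dr}=\frac{J}{r^2y},\qquad\frac{dJ}{dr}=2yU, \tag{4}$$

with $y=1$ in PAni and $y=z$ in zeolite. The part inside radius $r$ has the response $F=J/(rU)$. With a dot denoting $d/d\ln r$,

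$$\dot F=2y-F-F^2/y. \tag{5}$$

In particular, a PAni coating around a core of volume fraction $f$ changes $F$ into

$$M(F,f)=\frac{2(1-f)+(1+2f)F}{2+f+(1-f)F}.$$

We write $g(f)=M(0,f)=2(1-f)/(2+f)$. This function is decreasing and is its own inverse.

## 3. Results and Discussion

A function will be called *admissible* at composition $\phi$ if

$$G(z)=\mu_0+\int_{x>0}\frac{z}{z+x}\,d\mu(x),\qquad\mu_0\ge0,\quad d\mu\ge0,\quad G(\infty)\le g(\phi). \tag{6}$$

**Result 1.** *(a) For every isotropic blend there is an admissible $G$ such that*

$$|F(z)-G(z)|\le5|z|\qquad(\operatorname{Re}z\ge0). \tag{7}$$

*(b) For every admissible $G$ with finite slope at $z=0$, there is a multicoated-sphere blend with zeolite fraction exactly $\phi$ such that*

$$|F(z)-G(z)|\le(6+3/\phi)|z|\qquad(\operatorname{Re}z\ge0). \tag{8}$$

*If the slope is infinite, an arbitrarily small constant is added to the right side of Eq. (8).*

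The condition $\operatorname{Re}z\ge0$ holds whenever all $\sigma_j$ and $\varepsilon_j$ are non-negative. Result 1 therefore covers dispersive constituents, and one morphology serves at all frequencies and temperatures.

To prove (a), define $G$ by inserting the factor $k(u)=(1-u)^2(1-u/u_W)^2$ in the first integral of Eq. (3). By Eq. (2),

$$G(\infty)=\int(1-u)\Big(1-\frac u{u_W}\Big)^2d\nu\le1-\phi-\frac{2V}{u_W}+\frac V{u_W}=g(\phi).$$

Since $u_W\ge2/3$, we have $0\le1-k\le5u$. Also $|u+(1-u)z|\ge u$, and Eq. (7) follows.

For (b), first discard the very small and very large $x$ in Eq. (6) and lump the remaining mass at finitely many points. If $\int d\mu/x<\infty$, the error can be made smaller than $|z|$ throughout the half-plane. Otherwise it can be made smaller than any given constant. It suffices to reproduce a function with $n$ poles to within $(5+3/\phi)|z|$, which takes three steps.

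*Choice of the shells.* This step follows the idea of Cauer's ladder synthesis and of Milton's planar construction. Consider the real rational functions that map the upper half-plane into its closure and $[0,\infty]$ into $[0,1)$. They are exactly the finite sums of the form (6) with $G(\infty)<1$.

If $G(0)>0$, put $f=g(G(0))$. The Möbius map $M(\cdot,f)$ preserves the upper half-plane and sends $[0,1)$ onto $[G(0),1)$. Hence $G=M(G_1,f)$, where $G_1$ is in the same class, has the same degree and vanishes at zero. If $G(0)=0$, take $G_1=G$.

For $n\ge1$, the poles of $1/G_1$ are simple and non-positive, with positive residues. Removing the one at zero gives

$$\frac1{G_1}=\frac\ell z+\frac1{G_2},\qquad\ell>0,$$

where $G_2$ is in the class and has degree $n-1$. Repeating the two operations ends at the function zero.

Now reverse the sequence, starting from a zeolite core. Each Möbius map becomes a PAni coating, and each term $\ell/z$ becomes a zeolite shell of thickness $\ell$ in $\ln r$. The target $G$ is the surface value of the solution, starting from zero, of

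$$\dot G=2-G-G^2\ \text{ in PAni},\qquad\dot G=-G^2/z\ \text{ in zeolite}. \tag{9}$$

The true response obeys Eq. (5), starting from $F=z$.

*Comparison of the two responses.* Let $K$ be the cone of non-negative combinations of $1$ and $z$. Its opening is at most $\pi/2$. By the representations (3) and (6), $F$ and $G$ lie in $K$ at every radius, so $F$, $G$, $F/z$ and $G/z$ have non-negative real parts. The same representations give $|G|\le1$ and $|F|\le\sqrt2\max(1,|z|)$. For $|z|>1$ this already yields $|F-G|\le5|z|$.

For $0<|z|\le1$, put $B=F-G+z/2$. Subtracting Eq. (9) from Eq. (5) gives

$$\dot B=\frac{9z}4-\Big(\frac12+\frac{F+G}z\Big)B\ \text{ in zeolite},\qquad\dot B=-(1+F+G)\Big(B-\frac z2\Big)\ \text{ in PAni}.$$

The growth rate of $|B|$ is thus at most $9|z|/4-|B|/2$ in zeolite and at most $2|z|-|B|$ in PAni. Initially $|B|=3|z|/2$, so $|B|$ never exceeds $9|z|/2$. Hence $|F-G|\le5|z|$, whatever the number and thickness of the shells.

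*Adjustment of the composition.* Let $t$ be the total thickness of PAni in $\ln r$. At $z=\infty$, Eq. (9) gives $G(\infty)=g(e^{-3t})$, so $e^{-3t}\ge\phi$. The PAni fraction is at most $\int_0^t3e^{-3t'}dt'\le1-\phi$. We can therefore make the zeolite fraction exactly $\phi$ by replacing everything inside some radius $r_0$ with PAni.

To estimate the effect of this replacement, solve Eq. (4) inward from $U(1)=0$, $J(1)=1$. Then

$$-\overline UJ(r)=\int_r^1y\Big(\frac{|J|^2}{r'^2|y|^2}+2|U|^2\Big)dr'\in K. \tag{10}$$

Consequently $d|J|^2/dr=4\operatorname{Re}(yU\overline J)\le0$, and $|J|\ge1$. Any $a,b\in K$ satisfy

$$|a-b|^2\le|a|^2+|b|^2\le|a+b|^2. \tag{11}$$

We may thus keep only the zeolite part of Eq. (10), which gives at $r_0$

$$|UJ|\ge\frac1{|z|}\int_{\rm zeolite}\frac{dr}{r^2}\ge\frac{\phi}{3|z|}.$$

The transfer matrix of Eq. (4) has unit determinant. Two cores with responses $F_a,F_b\in K$ therefore give surface responses that differ in modulus by

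$$\frac{r_0|F_a-F_b|}{|U|^2\,|Z+r_0F_a|\,|Z+r_0F_b|},\qquad Z=-\frac JU\in K,$$

with $U$ and $J$ taken at $r_0$. By Eq. (11), the denominator is at least $|U|^2|Z|\,r_0|F_a-F_b|$. The change is thus at most $1/|UJ|\le3|z|/\phi$. This completes the proof.

The error in Eq. (8) is of the best possible order. The function $G=0$ is admissible, while the lower Hashin–Shtrikman bound [5] forces $\lim_{z\to0^+}F/z\ge3/\phi-2$ for every blend.

From here on, the constituents have frequency-independent parameters, with $\varepsilon_1\ge\varepsilon_2>0$ and $\tau_1<\tau_2\le\infty$, where $\tau_j=\varepsilon_j/\sigma_j$. The loss remaining after subtraction of the dc conductivity $\sigma_0$, and its intensity, are

$$\varepsilon_d''(\omega)=\frac{\operatorname{Re}Y-\sigma_0}\omega=\int\frac{\omega\tau}{1+\omega^2\tau^2}\,dI(\tau),\qquad\Delta\varepsilon=\int dI. \tag{12}$$

Consider first insulating zeolite, $\sigma_2=0$. The admittance $y_1G$ has $\sigma_0=\mu_0\sigma_1$. Each $x$ contributes a Debye process with $\tau=\tau_1+\varepsilon_2/(x\sigma_1)$ and $dI=\sigma_1(\tau-\tau_1)^2d\mu/\tau$. Admissibility then means that all relaxation times exceed $\tau_1$ and

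$$\boxed{\ \sigma_0+\int\frac{\tau\,dI(\tau)}{(\tau-\tau_1)^2}\le\frac{2(1-\phi)}{2+\phi}\,\sigma_1\ } \tag{13}$$

By Result 1, the loss of every blend is within $5\varepsilon_2$ of such a spectrum at all frequencies. Conversely, every such spectrum of finite intensity is reproduced by a blend to within $(6+3/\phi)\varepsilon_2$. In both directions the dc conductivities agree exactly.

**Result 2.** *If an admissible spectrum has a peak of height $h$ at $\omega_m$, then*

$$\omega_m\tau_1<1,\qquad2\omega_mh\le[g(\phi)\sigma_1-\sigma_0](1-\omega_m\tau_1)^2,\qquad\Delta\varepsilon\ge2h. \tag{14}$$

*Conversely, any positive $\sigma_0,\omega_m,h,\Delta\varepsilon$ obeying Eq. (14) are approached arbitrarily closely by admissible spectra and their highest peaks.*

The last inequality is immediate from Eq. (12). For the others, use time units in which $\omega_m=1$, and put $\rho=\tau_1$ and $dN=\tau\,dI/(\tau-\rho)^2$. The height and the condition of zero slope read

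$$h=\int\frac{(\tau-\rho)^2}{1+\tau^2}\,dN,\qquad0=\int\xi\,\frac{(\tau-\rho)^2}{1+\tau^2}\,dN,\qquad\xi=\frac{\tau^2-1}{\tau^2+1}. \tag{15}$$

The second relation requires some $\tau\le1$, so $\rho<1$. Define

$$b=\frac\rho{1-\rho},\qquad w=\frac{\tau-\rho}{1-\rho},\qquad\gamma=1-b(\tau^2-1).$$

Subtracting $1+2b$ times the second relation from the first gives

$$2h=(1-\rho)^2\int\Phi\,dN,\qquad\Phi=\frac{4w^2\gamma}{(1+\tau^2)^2}. \tag{16}$$

We claim that $\Phi\le1$, which is clear if $\gamma\le0$. Otherwise, the three positive numbers $(1+\tau)w$, $(1+\tau)w$ and $2\gamma$ have sum $2(1+\tau+\tau^2)$. The inequality of arithmetic and geometric means gives

$$\Phi\le\frac{2(1+q)^3}{27q},\qquad q=\frac{(1+\tau)^2}{1+\tau^2}\in[1,2].$$

The right side increases to 1 at $q=2$. Equations (13) and (16) now give Eq. (14).

For the converse, a single Debye process suffices when $\Delta\varepsilon=2h$. When $\Delta\varepsilon>2h$, weaken that process slightly and divide the remaining intensity equally among $n$ processes with times $R^j/\omega_m$, $j=1,\dots,n$. As $R\to\infty$, their contribution to Eq. (13) vanishes and their combined loss falls below $\Delta\varepsilon/n$ at every frequency. Taking $n$ large completes the proof.

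Three consequences follow, to the accuracy of Result 1:

(i) Composition restricts the relaxation only through $g(\phi)$. Any spectrum possible at one zeolite content is also possible at a lower one.

(ii) Every position below $1/\tau_1$ is possible at every composition. A shift of one decade is therefore compatible with ordinary interfacial polarization.

(iii) The BNN coefficient $p=\sigma_0/(\omega_m\Delta\varepsilon)$ can have any positive value, even at fixed $\phi$, $\sigma_0$ and $\omega_m$. The relation that survives is the middle inequality of Eq. (14), which involves the height of the peak.

Peaks weaker than $\varepsilon_2$ are not resolved by Result 1. The following bounds cover them, and they hold for conducting zeolite as well. Put $\tau_*=(\varepsilon_1-\varepsilon_2)/(\sigma_1-\sigma_2)$.

**Result 3.** *The loss of every isotropic blend is at least Wagner's loss at every frequency, so $\Delta\varepsilon\ge\Delta\varepsilon_W$. Every peak satisfies*

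$$\omega_m\le\frac1{\tau_W},\qquad h\le\frac{(\sigma_W-\sigma_0)(1-\omega_m\tau_*)^2}{2\omega_m}+4\varepsilon_2, \tag{17}$$

*where $\tau_W$ and $\sigma_W$ are Wagner's relaxation time and dc conductivity. Singly coated zeolite spheres attain the bounds on the loss, intensity and position.*

Write $\sigma_u=u\sigma_1+(1-u)\sigma_2$, and likewise $\varepsilon_u$. Then $\varepsilon_u=D+\tau_*\sigma_u$, with $0<D\le\varepsilon_2$. Equation (1) gives

$$\varepsilon_d''=V(\varepsilon_2\sigma_1-\varepsilon_1\sigma_2)^2\int\frac{\omega\,dm}{\sigma_uQ},\qquad Q=\sigma_u^2+\omega^2\varepsilon_u^2. \tag{18}$$

As a function of $\sigma_u$, the integrand decreases. Its second derivative, divided by its value, is

$$\frac2{\sigma_u^2}+\frac{2Q'}{\sigma_uQ}+\frac{2Q'^2}{Q^2}-\frac{Q''}Q.$$

This is positive, because $Q''=2(1+\omega^2\tau_*^2)\le2Q/\sigma_u^2$. Jensen's inequality and Eq. (2) give the lower bound on the loss, and integration over $\ln\omega$ gives that on $\Delta\varepsilon$. The relaxation times $\tau=\tau_*+D/\sigma_u$ are also convex and decreasing in $u$, so $\int\tau\,dm\ge\tau_W$.

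Set $\omega_m=1$ again. Equations (15) and (16) hold with $\rho=\tau_*$ and $dN=V(\sigma_1-\sigma_2)^2dm/\sigma_u$, whose total mass is $N=\langle\sigma\rangle-\sigma_0$. The condition of zero slope becomes

$$\int(\tau-1)H(\tau)\,dm=0,\qquad H=\Big(1-\frac\rho\tau\Big)^3\frac{2\tau^3(1+\tau)}{(1+\tau^2)^2}.$$

The first factor of $H$ is positive and non-decreasing. In the second, the numerator minus the denominator is $\tau^4-1+2\tau^2(\tau-1)$. Thus $H(\tau)-H(1)$ has the sign of $\tau-1$. It follows that $\int\tau\,dm\le1$, which proves the bound on $\omega_m$.

For the height, note that $\Phi\le6w^2$. If $\tau\ge1$, this follows from $w\ge1$. If $\tau<1$, then $b(1-\tau)\le\tau$, so $\gamma\le1+\tau+\tau^2\le\frac32(1+\tau^2)$. Let $w_0$ be the value of $w$ at $\tau_W$. The two bounds on $\Phi$ give $\Phi/w\le\sqrt6$, and hence

$$\Phi\le(1-w_0/w)^2+5w_0.$$

Now $dN=N_W(w/w_0)\,dm$, with $N_W=\langle\sigma\rangle-\sigma_W$, and $\int(w_0/w)\,dm\le1$ by Eq. (2). Therefore

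$$\int(1-w_0/w)^2dN\le N-N_W=\sigma_W-\sigma_0.$$

The term $5w_0$ contributes at most $5(\tau_W-\tau_*)\sigma_1\le15\varepsilon_2/2$ to the right side of Eq. (16). This proves Eq. (17).

The room-temperature parameters of Ref. [3] are $\varepsilon_1=10^4\varepsilon_0$, $\sigma_1=0.2$ S/m, $\varepsilon_2=40\varepsilon_0$ and $\sigma_2=10^{-7}$ S/m. With these values, no morphology can place the peak above $3.6\times10^5$ Hz. Other limits are listed in Table I.

It remains to consider the activation energy. Let $\beta=1/kT$ and $\sigma_j\propto e^{-\beta E_j}$, with the morphology and permittivities independent of temperature. Put $E=-d\ln\omega_m/d\beta$. Let $c=-h^{-1}d^2\varepsilon_d''/d(\ln\omega)^2>0$ be the curvature at the peak, which equals 1 for a Debye process.

**Result 4.** *For every composition and morphology,*

$$|E-E_1|\le\frac{3|E_2-E_1|}{\omega_m\tau_2}\,\frac{\Delta\varepsilon}{ch}. \tag{19}$$

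Multiplying both conductivities by one factor translates the loss curve along $\ln\omega$. Hence

$$E-E_1=(E_2-E_1)\,\frac{\partial\ln\omega_m}{\partial\ln\sigma_2}.$$

Put $\zeta=(1-u)\sigma_2/\sigma_u\le\tau/\tau_2$ and $\xi=(\omega^2\tau^2-1)/(\omega^2\tau^2+1)$. Let square brackets denote an average weighted by the integrand of Eq. (18), so that the peak is fixed by $[\xi]=0$. With respect to $\ln\sigma_2$, the logarithm of the integrand has derivative $-\zeta(2-\xi)$, and $\xi$ has derivative $-\zeta(1-\xi^2)$. Implicit differentiation gives

$$c\,\frac{\partial\ln\omega_m}{\partial\ln\sigma_2}=[\zeta(1+2\xi-2\xi^2)].$$

The polynomial has modulus at most 3, and Eq. (12) gives $[\tau]\le\Delta\varepsilon/(\omega_mh)$. Equation (19) follows.

For an estimate, suppose that the peak lies at or above $10^4$ Hz at 292 K, that $E_2\ge0.25$ eV, and that $0\le E_1\le E_2$. These assumptions agree with the orders of magnitude in Ref. [3], where $E\le0.08$ eV. At 175 K they give $\omega_m\tau_2\ge220\exp[26.5(E_2-0.08)]$, with $E_2$ in eV. Then

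$$|E-E_1|\le0.04\ \text{meV}\times\frac{\Delta\varepsilon}{ch}.$$

The measured energies, 24.6, 75 and 31.7 meV, would require $\Delta\varepsilon/(ch)>500$ in at least one blend, against 2 for a Debye peak. Unless the spectra are that extreme, dividing PAni into pieces that keep its bulk properties cannot produce the maximum. It requires something outside the model, such as a conducting interphase, a change of the polymer itself, or temperature-dependent permittivities. The first of these agrees with the role given to interfaces in Ref. [3].

## 4. Conclusions

The responses of three-dimensional isotropic two-phase blends of given composition coincide with the explicit class of Eq. (6), to within a stated multiple of the filler admittance. The exact characterization, which matters when the two admittances are comparable, remains open. For an insulating filler, the class reduces to the sum rule (13), which fixes the joint range of the dc conductivity and of the position, height and intensity of the loss peak. Morphology alone permits the large peak shift and the failure of the BNN condition reported for zeolite–PAni blends. Under the stated assumptions, it does not permit the reported variation of the activation energy.

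## References

[1] K. W. Wagner, Arch. Elektrotech. **2**, 371 (1914).
[2] M. Samet, A. Kallel and A. Serghei, *Maxwell-Wagner-Sillars interfacial polarization in dielectric spectra of composite materials: Scaling laws and applications*, hal-03853876 (2022).
[3] I. Sakellis, A. N. Papathanassiou and J. Grammatikakis, *Effect of composition on the dielectric relaxation of zeolite-conducting polyaniline blends*, arXiv (March 2009).
[4] J. C. Dyre and T. B. Schrøder, Rev. Mod. Phys. **72**, 873 (2000), and references therein.
[5] Z. Hashin and S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962).
[6] D. J. Bergman, Phys. Rep. **43**, 377 (1978).
[7] G. W. Milton, J. Appl. Phys. **52**, 5286 and 5294 (1981).
[8] K. Golden and G. Papanicolaou, Commun. Math. Phys. **90**, 473 (1983).
[9] C. Kern, O. D. Miller and G. W. Milton, arXiv:2006.03830.
[10] P. N. Sen, Appl. Phys. Lett. **39**, 667 (1981).
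[11] A. Irimajiri, T. Hanai and A. Inouye, J. Theor. Biol. **78**, 251 (1979).
[12] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).
[13] G. W. Milton and M. Putinar, arXiv:2206.02926.
[14] G. W. Milton, *Some open problems in the theory of composites*, arXiv:2008.03394.
[15] P. Bogdan, *On fourteen problems in the theory of composites*, arXiv:2611.29402.

**Table I.** Limits for the constituents of Ref. [3], with permittivities in units of $\varepsilon_0$ and zeolite treated as insulating. The largest heights follow from Eq. (14) as $\sigma_0\to0$. The volume fractions are illustrative, since Ref. [3] reports weight fractions.

| $\phi$ | $g(\phi)$ | Least $\Delta\varepsilon$ | Largest $h$ at $10^5$ Hz | Largest $h$ at $10^4$ Hz | Error bound, Eq. (7) | Error bound, Eq. (8) |
|---|---|---|---|---|---|---|
| 0.25 | 0.667 | 0.024 | $6.2\times10^3$ | $1.1\times10^5$ | 200 | 720 |
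| 0.35 | 0.553 | 0.025 | $5.2\times10^3$ | $9.4\times10^4$ | 200 | 583 |
| 0.50 | 0.400 | 0.023 | $3.7\times10^3$ | $6.8\times10^4$ | 200 | 480 |
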